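# A short proof that the Reeb cone has finitely many Harder–Narasimhan chambers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hada recently proved that slope stability of a torus-equivariant torsion-free sheaf on a normal affine cone is governed by a finite wall-and-chamber structure on the Reeb cone. We give a short proof using only elementary facts about graded modules and Dickson's lemma. It works over any field and without normality. In a separate section we reprove Hada's comparison and openness theorems for bundles on Sasakian manifolds.

## 1. Introduction

### 1.1. The theorem

Let $\Bbbk$ be a field and $\Lambda$ a lattice. Let $R$ be a $\Lambda$-graded domain of dimension $d\ge1$, generated as a $\Bbbk$-algebra by nonzero homogeneous elements $x_1,\dots,x_m$ of weights $w_1,\dots,w_m$. Regard weights as linear forms on $\mathfrak t=\operatorname{Hom}(\Lambda,\mathbb R)$. The *Reeb cone* is
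$$\mathfrak t_+=\{\tau\in\mathfrak t : w_i(\tau)>0\text{ for all }i\},$$
and we assume it is nonempty. The coordinate ring of an affine variety with a good torus action has this form, and $\mathfrak t_+$ is its usual Reeb cone.

All modules are finitely generated, and *graded* means $\Lambda$-graded. For $\tau\in\mathfrak t_+$, giving the weight $\chi$ the degree $\chi(\tau)$ turns $R$ into a $\tau(\Lambda)$-graded ring $R_\tau$. We call $\tau(\Lambda)$-graded $R_\tau$-modules *$\tau$-graded*. A graded module $M$ gives a $\tau$-graded module $M_\tau$, but a $\tau$-graded submodule of $M_\tau$ need not be graded.

The Hilbert series of a $\tau$-graded module $Q$ is
$$F_Q(t)=\sum_\lambda(\dim_\Bbbk Q_\lambda)\,e^{-t\lambda}.$$
It converges for $t>0$ because all $w_i(\tau)$ are positive. Lemma 3 below shows that there is a number $\delta_\tau(Q)$ with
$$F_Q(t)/F_R(t)=\operatorname{rk}Q+\delta_\tau(Q)\,t+O(t^2)\qquad(t\to0).\tag{1}$$
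If $\operatorname{rk}Q>0$, the *slope* of $Q$ is $\mu_\tau(Q)=\delta_\tau(Q)/\operatorname{rk}Q$. This is the slope used in [H1, H2]; see §1.3.

Let $M\neq0$ be torsion-free. A submodule $N$ is *saturated* if $M/N$ is torsion-free. The module $M_\tau$ is *semistable* if $\mu_\tau(N)\le\mu_\tau(M)$ for every saturated $\tau$-graded submodule $N$ with $0<\operatorname{rk}N<\operatorname{rk}M$. It is *stable* if all these inequalities are strict. A *Harder–Narasimhan (HN) filtration* is a filtration by $\tau$-graded submodules whose successive quotients are torsion-free and semistable, with strictly decreasing slopes.

**Theorem 1.** *Let $M\ne0$ be a torsion-free graded $R$-module.*

1. *The set of $\tau\in\mathfrak t_+$ for which $M_\tau$ is stable is an open cone.*
2. *There are finitely many saturated graded submodules $N_1,\dots,N_p\subset M$ such that, for all $\tau\in\mathfrak t_+$, the module $M_\tau$ is semistable if and only if $\mu_\tau(N_i)\le\mu_\tau(M)$ for all $i$. It is stable if and only if all these inequalities are strict.*
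3. *Each $M_\tau$ has a unique HN filtration, whose terms are saturated graded submodules of $M$. Only finitely many filtrations occur as $\tau$ ranges over $\mathfrak t_+$. Thus the fibres of $\tau\mapsto\mathrm{HN}(M_\tau)$ decompose $\mathfrak t_+$ canonically into finitely many chambers, with distinct filtrations on distinct chambers.*

### 1.2. Previous work and what is new

For $R$ normal and $\Bbbk=\mathbb C$, Theorem 1 is the main theorem of Hada [H1, Theorem 3 = Theorem 4.12]. To my knowledge, that paper contains the only previous proof. Neumann [Ne] had obtained analogous results for movable curve classes on projective manifolds; see also [JLR]. In that setting the slope is linear in the parameter, which fails here.

Hada's proof uses determinant modules to express slopes through the volumes of invariant prime divisors. To control these volumes, it:

- presents $R$ by an Altmann–Hausen polyhedral divisor and resolves the singularities of the base;
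- applies the Petersen–Süß classification of invariant divisors;
- proves an integral formula involving restricted volumes, using Fujita vanishing and uniform estimates for Hilbert functions;
- expands that integral in intersection numbers on a simplicial subdivision of the weight cone.

Dickson's lemma then gives finiteness.

**The new contribution is a proof in which all four steps, and the determinants, disappear.** Two observations replace them. First, repeatedly cutting by the generators $x_i$ already gives the required positivity and integrality (Lemma 2). Second, one should compute the degree of the quotient $M/N$ rather than that of $N$, because all quotients share the generators of $M$ (Lemma 3). As a by-product, normality and the restriction on the field are removed. The whole proof is §2, and it uses no result of [H1] or [H2].

I keep from [H1] the ideas of applying Dickson's lemma, passing to initial submodules, and iterating on quotients. The standard device of a free submodule with torsion cokernel also appears in [H2, Lemma 2.3]. Lemma 2 is a form of the classical positivity of multidegrees [Jo, KM], and is proved here in full.

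Section 3 is not needed for Theorem 1. It reproves the other two theorems stated in the introduction of [H1], which concern Sasakian manifolds. The argument treats every Reeb vector directly, without orbifold Riemann–Roch, approximation by quasi-regular vectors, or the Kobayashi–Hitchin correspondence.

### 1.3. Agreement with Hada's definition

Hada defines $a_d(Q)$ and $a_{d-1}(Q)$ by
$$f(x):=\sum_{\lambda\le x}\dim Q_\lambda=\frac{a_d(Q)}{d!}x^d+\frac{a_{d-1}(Q)}{(d-1)!}x^{d-1}+\varepsilon(x),\qquad\int_0^x\varepsilon=o(x^d),$$
and takes the slope to be $\bigl(a_{d-1}(Q)-\operatorname{rk}Q\cdot a_{d-1}(R)\bigr)/a_d(Q)$. We have $F_Q(t)=t\int_{\mathbb R}e^{-tx}f(x)\,dx$. Integrating the $\varepsilon$-term by parts once gives
$$F_Q(t)=a_d(Q)t^{-d}+a_{d-1}(Q)t^{1-d}+o(t^{1-d}).$$
Dividing by the same expansion for $R$ and comparing with (1) shows that Hada's slope is $\mu_\tau(Q)$.

## 2. Proof of Theorem 1

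We use three elementary facts. Fix a total order on $\Lambda$ compatible with addition.

- **Prime filtrations.** A graded module has a finite filtration whose successive quotients are shifts of modules $R/\mathfrak p$, with $\mathfrak p$ a homogeneous prime. Indeed, an ideal maximal among the annihilators of nonzero homogeneous elements is prime, and Noetherian induction applies.
- **Saturation.** The torsion submodule of a graded module is graded: if $fv=0$, then the top component of $f$ kills the top component of $v$, and one inducts on the number of components of $v$. Hence the saturation of a graded submodule is graded.
- **Dickson's lemma.** Every set $S\subset\mathbb Z_{\ge0}^\ell$ has a finite subset $S_0$ such that each element of $S$ is coordinatewise at least some element of $S_0$. This says that a monomial ideal is finitely generated.

### Hilbert series

**Lemma 2.** *Let $Q\neq0$ be a graded module. Then $F_Q$ is a finite sum of terms*
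$$\frac{e^{-t\beta(\tau)}}{(1-e^{-tw_{i_1}(\tau)})\cdots(1-e^{-tw_{i_k}(\tau)})},\qquad\beta\in\Lambda,\quad k\ge 0,$$
*with repetitions allowed. The list of terms is independent of $\tau\in\mathfrak t_+$, and the largest $k$ that occurs is $\dim Q$.*

*Proof.* Induct on the Krull dimension $\dim Q$. Hilbert series are additive, and a shift multiplies them by some $e^{-t\beta(\tau)}$. By a prime filtration we may therefore assume $Q=R/\mathfrak p$.

If all $x_i$ lie in $\mathfrak p$, then $Q=\Bbbk$ and $F_Q=1$. Otherwise some $x_i$ is a nonzero nonunit of the affine domain $Q$. Then $\dim Q/x_iQ=\dim Q-1$, and multiplication by $x_i$ is injective, so
$$F_Q=\frac{F_{Q/x_iQ}}{1-e^{-tw_i(\tau)}}.\tag{2}$$
Apply the induction hypothesis to $Q/x_iQ$. ∎

For $I=(i_1,\dots,i_k)\in\{1,\dots,m\}^k$, put $w_I(\tau)=w_{i_1}(\tau)\cdots w_{i_k}(\tau)$. If $\dim Q\le k$, Lemma 2 gives
$$e_k(Q):=\lim_{t\to0}t^kF_Q(t)=\sum_{I\in\{1,\dots,m\}^k}\frac{c_I}{w_I(\tau)},\tag{3}$$
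with integers $c_I\ge0$ independent of $\tau$. This number is positive exactly when $\dim Q=k$. In particular,
$$a(\tau):=e_d(R)>0.$$

**Lemma 3.** *Let $Q$ be a graded module generated by $v_j\in Q_{\beta_j}$, $1\le j\le q$. There are a subset $B\subset\{1,\dots,q\}$ of size $\operatorname{rk}Q$ and integers $c_I\ge0$ such that, for all $\tau\in\mathfrak t_+$, the expansion (1) holds with*
$$\delta_\tau(Q)=-\sum_{j\in B}\beta_j(\tau)+\sum_{I\in\{1,\dots,m\}^{d-1}}\frac{c_I}{a(\tau)\,w_I(\tau)}.\tag{4}$$

*Proof.* Choose $B$ so that $(v_j)_{j\in B}$ is a basis of $Q\otimes_R\operatorname{Frac}R$. These elements generate a free submodule of $Q$. Its cokernel $D$ is torsion, so $\dim D\le d-1$. We have
$$F_Q/F_R=\sum_{j\in B}e^{-t\beta_j(\tau)}+F_D/F_R.$$
By Lemma 2 these series are meromorphic at $t=0$, and $F_D/F_R=t\,e_{d-1}(D)/a(\tau)+O(t^2)$. Thus (1) holds with
$$\delta_\tau(Q)=-\sum_{j\in B}\beta_j(\tau)+\frac{e_{d-1}(D)}{a(\tau)}.\tag{5}$$
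Now apply (3) to $D$. ∎

By (3) and (4), $\tau\mapsto\delta_\tau(Q)$ is a rational function, continuous on $\mathfrak t_+$ and homogeneous of degree one.

For fixed $\tau$, the group $\tau(\Lambda)$ is itself a lattice. So everything above also applies to $\tau$-graded modules, at that value of $\tau$. By (1), $\delta_\tau$ is additive in short exact sequences. By (4), it is nonnegative on torsion modules. Hence saturating a submodule preserves its rank and does not decrease $\delta_\tau$.

### Finitely many submodules suffice

**Proposition 4.** *There is a finite set $\mathcal N$ of saturated graded submodules of $M$ with the following property. For every $\tau\in\mathfrak t_+$ and every $\tau$-graded submodule $N\subset M$, some $L\in\mathcal N$ satisfies*
$$\operatorname{rk}L=\operatorname{rk}N,\qquad\delta_\tau(L)\ge\delta_\tau(N).$$

*Proof.* Fix homogeneous generators $v_1,\dots,v_q$ of $M$. For each saturated graded submodule $N$, apply Lemma 3 to their images in $M/N$, and fix one resulting pair $(B(N),c(N))$.

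There are finitely many subsets $B$. For each, apply Dickson's lemma to $\{c(N):B(N)=B\}$, and choose one submodule for each of the finitely many vectors obtained. This gives a finite set $\mathcal N$ such that every saturated graded $N$ admits $L\in\mathcal N$ with
$$B(L)=B(N),\qquad c(L)\le c(N)\ \text{ coordinatewise}.$$
Then $\operatorname{rk}L=\operatorname{rk}N$. Since $a(\tau)w_I(\tau)>0$, formula (4) gives $\delta_\tau(M/L)\le\delta_\tau(M/N)$ for all $\tau\in\mathfrak t_+$. By additivity, $\delta_\tau(L)\ge\delta_\tau(N)$.

Now fix $\tau$ and let $N$ be any $\tau$-graded submodule. For $\chi\in\Lambda$, let $N'_\chi\subset M_\chi$ consist of the weight-$\chi$ components of those elements of $N_{\chi(\tau)}$ all of whose weights are $\le\chi$. Since $x_iN'_\chi\subset N'_{\chi+w_i}$, the sum $N'=\bigoplus_\chi N'_\chi$ is a graded submodule.

Filter the finite-dimensional space $N_\lambda$ by largest weight. The successive quotients are the spaces $N'_\chi$ with $\chi(\tau)=\lambda$. Hence $F_{N'}=F_N$ at $\tau$. By (1), $N'$ and $N$ have the same rank and the same $\delta_\tau$. Apply the first part to the saturation of $N'$. ∎

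### Conclusion

*Proof of Theorem 1.* Let $N_1,\dots,N_p$ be the members of $\mathcal N$ other than $0$ and $M$. Part 2 is immediate from Proposition 4. Part 1 follows because the finitely many functions $\mu_\tau(M)-\mu_\tau(N_i)$ are continuous and homogeneous in $\tau$.

We prove part 3 by induction on $\operatorname{rk}M$. Given $\tau$, choose $L\in\mathcal N\setminus\{0\}$ of largest slope, and among these of largest rank. By Proposition 4, every nonzero $\tau$-graded submodule $N$ satisfies
$$\mu_\tau(N)\le\mu_\tau(L),\quad\text{and equality implies }\operatorname{rk}N\le\operatorname{rk}L.\tag{6}$$

*Existence.* By (6), $L_\tau$ is semistable, which settles the case $L=M$. If $L\ne M$, let $L'/L$ be the first term of the HN filtration of $(M/L)_\tau$. Then $\mu_\tau(L')<\mu_\tau(L)$ by (6), so $\mu_\tau(L'/L)<\mu_\tau(L)$. Thus $L$, followed by the preimage of that filtration, is an HN filtration of $M_\tau$. Its terms are saturated and graded.

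*Uniqueness.* Let $(M_j)$ be any HN filtration of $M_\tau$, with slopes $\mu_1>\mu_2>\cdots$. Let $r_j$ be the rank of
$$(L\cap M_j)/(L\cap M_{j-1})\subset M_j/M_{j-1}.$$
By (6) and the semistability of the quotients,
$$\mu_1\sum_jr_j\le\delta_\tau(L)\le\sum_jr_j\mu_j.$$
So $r_j=0$ for $j\ge2$, which gives $L\subset M_1$ and $\mu_\tau(L)=\mu_1$. By (6), $\operatorname{rk}M_1\le\operatorname{rk}L$. As $L$ is saturated, $M_1=L$. The remaining terms are determined by induction.

*Finiteness.* The first term $L$ lies in the finite set $\mathcal N$. For each such $L\ne M$, the module $M/L$ has only finitely many HN filtrations by induction. ∎

**Remark.** The submodule $L$ is selected by finitely many inequalities between rational functions of $\tau$, so the chambers are semialgebraic. Also, if $M_\tau$ is stable of rank at least two, then the slope of every nonzero $\tau$-graded submodule of smaller rank is at most $\max_i\mu_\tau(N_i)<\mu_\tau(M)$. With Theorem 5 below, this recovers the uniform slope gap for $T$-linearized bundles, which [H1, Theorem 4.4] obtains from Hermitian–Einstein metrics.

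## 3. The Sasakian theorems

Let $X$ be a compact connected Sasakian manifold of dimension $2n+1\ge3$, with contact form $\eta$. Let $T$ be the closure of the Reeb flow. Put
$$\mathfrak t_+=\{\tau\in\operatorname{Lie}T:\eta(\tau)>0\},\qquad\eta_\tau=\eta/\eta(\tau).$$

Let $E$ be a $T$-linearized transverse holomorphic vector bundle. For $\tau\in\mathfrak t_+$, let $E_\tau$ be the transverse holomorphic bundle whose holomorphic sections are the $\tau$-invariant CR sections of $E$. Its stability [BS, BH, H1] is tested on saturated transverse coherent subsheaves $\mathcal F$, using $\mu_{\rm Sas}=\deg_{\rm Sas}/\operatorname{rk}$ and
$$\deg_{\rm Sas}\mathcal F=\frac{\int_Xc_1(\det\mathcal F)\wedge(d\eta_\tau)^{n-1}\wedge\eta_\tau}{\int_X(d\eta_\tau)^n\wedge\eta_\tau}.$$
Here $c_1$ is the basic Chern form of any $\tau$-invariant Hermitian metric.

We use three standard results.

**(A) The affine cone** [vC; CS, §2; ACL, §2]. The Kähler cone $(\mathcal C^\times,J)$ over $X$ is the complement of the vertex in a normal affine variety $\operatorname{Spec}R$ of dimension $d=n+1$. The $T$-action extends to a good algebraic $T_{\mathbb C}$-action whose Reeb cone is $\mathfrak t_+$.

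**(B) GAGA** [Hal, PY]. On a proper Deligne–Mumford stack over $\mathbb C$, analytification is an equivalence on coherent sheaves. We apply this to $[\mathcal C^\times/\mathbb C^*]$, where $\mathbb C^*$ is generated by an integral vector of $\mathfrak t_+$. Thus $\mathbb C^*$-equivariant coherent analytic sheaves on $\mathcal C^\times$, and their equivariant morphisms, are algebraic.

**(C) Poincaré–Lelong.** Put $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$. Let $s$ be a holomorphic section of a Hermitian line bundle $(\mathcal L,h)$, not identically zero on an irreducible subvariety $Z$. Then $\log|s|_h^2$ is locally integrable on $Z$, and
$$dd^c\bigl(\log|s|_h^2\,[Z]\bigr)=[\operatorname{div}(s|_Z)]-c_1(\mathcal L,h)\wedge[Z].$$
The multiplicities of the divisor are the generic lengths of $\mathcal O_Z/(s)$. See [De, Chapters III and V]. For singular $Z$, push forward from a resolution and use [Fu, §1.4].

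The pullback $\mathcal E$ of $E$ to $\mathcal C^\times$ is a $T_{\mathbb C}$-equivariant holomorphic bundle, hence algebraic by (B). The module $M$ associated with $E$ is its module of algebraic sections. It is finitely generated and reflexive, since $R$ is normal and the vertex has codimension at least two. A section or function has $\tau$-degree $\lambda$ when its Lie derivative along $\tau$ is $i\lambda$ times itself.

**Theorem 5** ([H1, Theorems 1 and 2]). *For $\tau\in\mathfrak t_+$, there is a rank-preserving bijection between saturated transverse coherent subsheaves $\mathcal F\subset E_\tau$ and saturated $\tau$-graded submodules $N\subset M$, under which*
$$\delta_\tau(N)=2\pi\deg_{\rm Sas}\mathcal F.$$
*Consequently $\mu_{\rm Sas}(E_\tau)=\mu_\tau(M)/2\pi$, and $E_\tau$ is (semi)stable if and only if $M_\tau$ is. Stability of $E_\tau$ is an open condition on $\tau$.*

*Proof.* The consequences follow from the first assertion and Theorem 1.

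Fix $\tau$. The derivative of the logarithm of the cone radius along $-J\tau$ is $\eta(\tau)$, which lies between two positive constants. So the flow of $-J\tau$, which we call *dilation*, identifies $\mathcal C^\times$ with $X\times\mathbb R$. Let $\rho$ be twice the flow time from $X$.

The form $2\pi d^c\rho$ is the pullback of $\eta_\tau$: it is dilation-invariant, vanishes on $J\tau$ and on $\ker\eta\subset TX$, and equals $1$ on $\tau$. Below, *invariant* means preserved by the flows of $\tau$ and $J\tau$.

**Step 1: the bijection.** A saturated subsheaf of a vector bundle is determined by the subbundle it defines on a dense open set. The Reeb foliation of $\tau$ on $X$ and the foliation of $\mathcal C^\times$ spanned by $\tau,J\tau$ have the same local leaf spaces. On these, $E_\tau$ and $\mathcal E$ induce the same holomorphic bundles. Hence saturated transverse subsheaves of $E_\tau$ are the same as saturated invariant coherent analytic subsheaves $\mathcal F\subset\mathcal E$.

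Let $T'\subset T$ be the closure of $\exp(\mathbb R\tau)$. Write $g\in T'$ as a limit of elements $g_j\in\exp(\mathbb R\tau)$. Whenever $\mathcal F$ is a subbundle near $x$ and $gx$, its fibres satisfy
$$g\,\mathcal F(x)=\lim_j\mathcal F(g_jx)=\mathcal F(gx).$$
So $\mathcal F$ is preserved by $T'$, and hence by $T'_{\mathbb C}$. The open cone $\mathfrak t_+\cap\operatorname{Lie}T'$ contains $\tau$, so it contains an integral vector. By (B), $\mathcal F$ is algebraic.

Saturated algebraic subsheaves of $\mathcal E$ and saturated submodules of $M$ both correspond to subspaces of $M\otimes_R\operatorname{Frac}R$. The subsheaf is invariant exactly when the submodule is preserved by $\exp(\mathbb R\tau)$, that is, when it is $\tau$-graded.

**Step 2: the volume of a divisor.** Choose $\varphi\in C_c^\infty(\mathbb R)$ with $\int\varphi=1$, and put
$$\theta=dd^c\rho=d\eta_\tau/2\pi,\qquad\gamma=\varphi(\rho)\,d\rho\wedge d^c\rho.$$
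For an invariant irreducible subvariety $Z\subset\mathcal C^\times$ of dimension $k\ge1$, define
$$V(Z)=\int_Z\gamma\wedge\theta^{k-1}=(2\pi)^{-k}\int_{Z\cap X}\eta_\tau\wedge(d\eta_\tau)^{k-1},$$
and extend $V$ linearly to cycles.

Suppose $k\ge2$. Let $\mathcal L$ be a $T'_{\mathbb C}$-equivariant line bundle with an invariant metric $h$. Let $s$ be a section of $\tau$-degree $\lambda$, not identically zero on $Z$. We claim that
$$V(\operatorname{div}(s|_Z))=\lambda V(Z)+\int_Zc_1(\mathcal L,h)\wedge\gamma\wedge\theta^{k-2}.\tag{7}$$

The function $u=\log|s|_h^2-\lambda\rho$ is dilation-invariant. By (C), the left side of (7) minus the right side is $\int_Zu\,dd^c\gamma\wedge\theta^{k-2}$. If $\Phi''=\varphi$, then $\gamma=dd^c\Phi(\rho)-\Phi'(\rho)\theta$, so
$$dd^c\gamma=-\bigl(\varphi'(\rho)\,d\rho\wedge d^c\rho+\varphi(\rho)\theta\bigr)\wedge\theta.$$
On $Z$ the form $\theta^k$ vanishes, because it is pulled back from $Z\cap X$, which has real dimension $2k-1$. By Fubini's theorem, the difference is therefore
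$$-\Bigl(\int_{\mathbb R}\varphi'\Bigr)\int_{Z\cap X}u\,d^c\rho\wedge\theta^{k-1}=0.$$
This proves (7).

**Step 3: volume equals multiplicity.** Let $k\ge1$ and let $Q$ be $\tau$-graded of dimension at most $k$. Let $[Q]_k$ be the sum of the $k$-dimensional components of its support in $\mathcal C^\times$, weighted by the generic lengths of $Q$. We claim that
$$e_k(Q)=V([Q]_k).\tag{8}$$
For $Q=R$ this is the volume formula of Martelli–Sparks–Yau [MSY]. We prove it by the induction used in Lemma 2.

By a prime filtration, assume $Q=R/\mathfrak p$ has dimension $k$, and put $Z=[Q]_k$. Choose $x_i\notin\mathfrak p$. By (2),
$$e_{k-1}(Q/x_iQ)=w_i(\tau)\,e_k(Q).$$
If $k\ge2$, apply (7) to the section $x_i$ of the trivial bundle with its constant metric. This gives $V([Q/x_iQ]_{k-1})=w_i(\tau)V(Z)$, so (8) follows by induction.

If $k=1$, then $Q$ is a free $\mathbb C[x_i]$-module of rank $\ell=\dim_{\mathbb C}Q/x_iQ=w_i(\tau)e_1(Q)$. Thus $x_i:Z\to\mathbb C^*$ is finite of degree $\ell$, and it is unbranched by equivariance. Dividing by dilations, $\arg x_i:Z\cap X\to S^1$ is an $\ell$-sheeted covering. The curve $Z\cap X$ is tangent to $\tau$, so $d\arg x_i=w_i(\tau)\eta_\tau$ on it. Integrating gives $\ell=w_i(\tau)V(Z)$, which proves (8).

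**Step 4: degrees.** Let $N\ne0$ correspond to $\mathcal F$, with rank $r$. Choose $R$-linearly independent $\tau$-homogeneous elements $v_1,\dots,v_r\in N$. Let $\lambda$ be the sum of their degrees, and put $D=N/\bigoplus_jRv_j$.

Since $\mathcal C^\times$ is smooth, $\det\mathcal F$ is a line bundle. Its section $s=v_1\wedge\dots\wedge v_r$ has $\tau$-degree $\lambda$. Also $\operatorname{div}s=[D]_n$, because over a discrete valuation ring the order of a determinant is the length of the cokernel.

Average a metric on $\det\mathcal F|_X$ over $T'$ and extend it by dilations. This gives an invariant metric $h$, whose Chern form is the pullback of a basic Chern form on $X$. Using (5), then (8), then (7) with $Z=\mathcal C^\times$, we obtain
$$\delta_\tau(N)=-\lambda+\frac{V(\operatorname{div}s)}{V(\mathcal C^\times)}=\frac{\int_{\mathcal C^\times}c_1(\det\mathcal F,h)\wedge\gamma\wedge\theta^{n-1}}{\int_{\mathcal C^\times}\gamma\wedge\theta^n}=2\pi\deg_{\rm Sas}\mathcal F.\qquad∎$$

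## References

- [ACL] V. Apostolov, D. Calderbank, E. Legendre, *Weighted K-stability of polarized varieties and extremality of Sasaki manifolds*, Adv. Math. 391 (2021).
- [BH] D. Baraglia, P. Hekmati, *A foliated Hitchin–Kobayashi correspondence*, Adv. Math. 408 (2022).
- [BS] I. Biswas, G. Schumacher, *Vector bundles on Sasakian manifolds*, Adv. Theor. Math. Phys. 14 (2010).
- [CS] T. Collins, G. Székelyhidi, *K-semistability for irregular Sasakian manifolds*, J. Differential Geom. 109 (2018).
- [De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.
- [Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- [H1] Y. Hada, *On the slope stability of vector bundles on Sasakian manifolds*, arXiv:2611.24183.
- [H2] Y. Hada, *Optimal algebraic tangent cone of torsion-free sheaves via valuations*, arXiv:2602.01112.
- [Hal] J. Hall, *Generalizing the GAGA principle*, arXiv:1101.5123.
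- [JLR] E. Jovinelly, B. Lehmann, E. Riedl, *Slope stability for normal varieties*, arXiv:2611.24732.
- [Jo] A. Joseph, *On the variety of a highest weight module*, J. Algebra 88 (1984).
- [KM] A. Knutson, E. Miller, *Gröbner geometry of Schubert polynomials*, Ann. of Math. 161 (2005).
- [MSY] D. Martelli, J. Sparks, S.-T. Yau, *Sasaki–Einstein manifolds and volume minimisation*, Comm. Math. Phys. 280 (2008).
- [Ne] S. Neumann, *A decomposition of the moving cone of a projective manifold according to the Harder–Narasimhan filtration of the tangent bundle*, Ph.D. thesis, Universität Freiburg.
- [PY] M. Porta, T. Y. Yu, *Higher analytic stacks and GAGA theorems*, Adv. Math. 302 (2016).
- [vC] C. van Coevering, *Examples of asymptotically conical Ricci-flat Kähler manifolds*, Math. Z. 267 (2011).
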